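\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\title[A short proof that MLE is equivalent to ATR$_0$]{A short proof that the maximal linear\\ extension theorem is equivalent to ATR$_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathcal D}
\newcommand{\om}{\omega}
\newcommand{\es}{\emptyset}
\newcommand{\nsum}{\mathbin{\#}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\ATR}{\ensuremath{\mathsf{ATR}_0}}
\newcommand{\MLE}{\ensuremath{\mathsf{MLE}}}
\newcommand{\MC}{\ensuremath{\mathsf{MC}}}

\begin{document}

\begin{abstract}
Marcone and Shore proved that, over \RCA, the existence of maximal linear extensions of well partial orders is equivalent to \ATR, and that the same holds for maximal chains. We give a simpler proof. A maximal linear extension is built by ordinary recursion from one rank function, and the reversal uses only a shuffle of $X$ and $Y$ into which both $X+Y$ and $Y+X$ embed.
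\end{abstract}

\maketitle

\section{Introduction}

An infinite sequence $(x_i)$ in a partial order is \emph{bad} if $x_i\nleq x_j$ whenever $i<j$, and a partial order without bad sequences is a \emph{wpo} (well partial order). The linear extensions and the chains of a wpo are well-ordered, and in each of these two families there is a longest member. This is due to de Jongh and Parikh \cite{JP} for linear extensions and to Wolk \cite{Wolk} for chains. We write $X\preceq Y$ when the linear order $X$ embeds into the linear order $Y$, and state the two theorems in second order arithmetic as in \cite{MS}.

\begin{definition}
\MLE\ asserts that each wpo $P$ has a linear extension $Q$ with $L\preceq Q$ for every linear extension $L$ of $P$. \MC\ asserts that each wpo $P$ contains a chain $C$ with $C'\preceq C$ for every chain $C'$ in $P$.
\end{definition}

Marcone and Shore \cite{MS} determined the strength of these statements in the sense of reverse mathematics, for which our reference is \cite{Sim}. Our purpose is to give a short proof of their results. A \emph{shuffle} of two linear orders is a linear extension of their disjoint union.

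\begin{theorem}\label{main}
\RCA\ proves the equivalence of the following statements:
\begin{enumerate}
\item \ATR;
\item \MLE;
\item \MLE\ for those wpo's which are disjoint unions of two linear orders;
\item any two well-orders $X$ and $Y$ have a shuffle $Q$ such that $X+Y\preceq Q$ and $Y+X\preceq Q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{chains}
\RCA\ proves the equivalence of the following statements:
\begin{enumerate}
\item \ATR;
\item \MC;
\item \MC\ for those wpo's which are disjoint unions of two linear orders.
\end{enumerate}
\end{theorem}

Item (4) of Theorem \ref{main} is not in \cite{MS}. It records all that our reversal uses.

The only earlier proof of Theorem \ref{main} that we know is the original one, which is also outlined in the survey \cite{Mar}. There \MLE\ is obtained by attaching a linear extension to every node of the tree of finite bad sequences, by transfinite recursion. That argument needs the Cantor normal form theorem, a separate analysis of disjoint unions, fundamental sequences, a consequence of Ramsey's theorem, $\Sigma^1_1$ choice and $\Delta^1_1$ transfinite induction. We need none of these. We apply \ATR\ once, to rank the intervals in the lattice of downsets of $P$, and then build a long chain of downsets by inserting its members one at a time.

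The lattice of downsets is a classical tool in this subject. Its rank is known to be the maximal order type of $P$ \cite{Kriz,BG}, and Zaguia showed that a well-founded distributive lattice of countable rank has a chain of that length. (We know Zaguia's theorem through \cite[\S3]{GL}, which also points to a generalization in \cite{Kriz}.) The natural sum inequality in Lemma \ref{height} is standard too: compare \cite{JP,BG} for wpo's and \cite{Bro} for modules. Schoutens \cite{Sch} constructs long chains of submodules by transfinite induction. Our contribution to this direction is the insertion argument, which is arithmetical in the rank function and has no limit stages.

The reversal in \cite{MS} first derives \ACA\ from a detailed study of the shuffles of two copies of an order of type $\om+\om^*$. It then derives \ATR\ from Shore's theorem \cite{Shore} on infinite sequences of well-orders. We keep the two steps. For the first we shuffle two orders of type $\om$. For the second we compare two given well-orders directly. Here we borrow from \cite[\S5]{MS} the ideas of bounding a shuffle by a product and of passing to double exponentials. The new observation is that both $X$ and $Y$ embed below a single point of $Q$, and the side on which this point lies decides the comparison. This removes the need for Shore's theorem, for infinite sums, and for the accompanying case analysis.

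Section \ref{sec:prelim} collects what we need about well-orders and ranks. In Section \ref{sec:forward} we prove $(1)\Rightarrow(2)$ of Theorem \ref{main}, and in Sections \ref{sec:ACA} and \ref{sec:ATR} we prove $(4)\Rightarrow(1)$. Section \ref{sec:MC} contains the proof of Theorem \ref{chains}.

\section{Well-orders and ranks in second order arithmetic}\label{sec:prelim}

The domains of all orders are subsets of $\N$. A partial order is \emph{well-founded} if it has no infinite descending sequence, and a \emph{well-order} is a well-founded linear order. In \ACA\ every nonempty arithmetically definable subset of a well-order has a least element. The product $X\cdot Y$ is ordered with priority to the second coordinate.

\RCA\ proves that the disjoint union of two well-orders $X$ and $Y$ is a wpo, since a bad sequence would have infinitely many terms on one side, and these would descend. As $X+Y$ and $Y+X$ are shuffles of $X$ and $Y$, we have $(3)\Rightarrow(4)$ in Theorem \ref{main}. The implication $(2)\Rightarrow(3)$ is trivial.

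For a linear order $W$, let $\om^W$ be the set of formal sums
\[
\gamma=\om^{w_1}+\dots+\om^{w_k}\qquad(k\geq0,\ w_1\geq\dots\geq w_k\text{ in }W),
\]
ordered lexicographically. The empty sum is denoted by $0$. The \emph{coefficient} of $\gamma$ at $w$ is the number of occurrences of $\om^w$ in $\gamma$. Thus two sums are compared by their coefficients at the largest exponent where these differ. The \emph{natural sum} $\alpha\nsum\beta$ is obtained by adding coefficients. If $\gamma\neq0$, let $t(\gamma)=\om^{w_k}$ be its last term and let $\gamma^-$ be the result of deleting that term, so that $\gamma=\gamma^-\nsum t(\gamma)$. We code finite sequences so that $\gamma^-$ has a smaller code than $\gamma$. Separating the exponents in $V$ from those in $W$ gives an isomorphism $\om^{V+W}\cong\om^V\cdot\om^W$.

Apart from textbook material, we quote two results. The first is due to Girard (see \cite{Hirst}), and the second to Friedman and Hirst \cite{FH}.

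\begin{theorem}\label{exp}
\ACA\ proves that $\om^W$ is a well-order whenever $W$ is.
\end{theorem}

\begin{theorem}\label{comp}
Over \RCA, \ATR\ is equivalent to the statement that any two well-orders $A$ and $B$ satisfy $A\preceq B$ or $B\preceq A$.
\end{theorem}

\begin{lemma}\label{arith}
\ACA\ proves the following for every well-order $W$.
\begin{enumerate}
\item[(a)] The operation $\nsum$ is strictly increasing in each argument, and $\alpha,\beta<\om^w$ implies $\alpha\nsum\beta<\om^w$.
\item[(b)] If $\gamma^-<\alpha<\gamma$ then $t(\alpha)<t(\gamma)$.
\item[(c)] Let $I$ be a proper initial segment of $\om^W$ and $J$ a linear order. If $\om^W$ embeds into $I+J$ or into $J+I$, then $\om^W\preceq J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear from the description by coefficients. In (b), $\alpha$ must consist of $\gamma^-$ followed by one or more terms smaller than $t(\gamma)$.

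For (c), let $f$ embed $\om^W$ into a sum of two orders. Either the range of $f$ lies in the first summand, or some $f(\tau)$ lies in the second, and then $\sigma\mapsto f(\tau\nsum\sigma)$ is an embedding into the second. So $\om^W\preceq I$ or $\om^W\preceq J$. An embedding into $I$, iterated on a point outside $I$, would produce a descending sequence.
\end{proof}

The next lemma is the only place where we apply arithmetical transfinite recursion. It is the usual construction of ranks, except that we take the values in $\om^W$, so that they come already written in normal form.

\begin{lemma}\label{rank}
\ATR\ proves that for every well-founded partial order $R$ there are a well-order $W$ and a strictly increasing $r:R\to\om^W$ such that for all $x\in R$:
\begin{enumerate}
\item[(a)] every $\alpha\leq r(x)$ equals $r(y)$ for some $y\leq x$;
\item[(b)] if $s:\{y\mid y\leq x\}\to\om^W$ is strictly increasing, then $r(x)\leq s(x)$.
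\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the Kleene--Brouwer ordering of the tree of finite descending sequences in $R$. It is a well-order \cite[Lemma V.1.3]{Sim}. Let $k(x)$ be the $W$-least sequence with last entry $x$. If $y<x$ then $k(y)\leq k(x)\conc\langle y\rangle<k(x)$. By recursion along $W$, define $r(x)$ at stage $k(x)$ as the least element of $\om^W$ greater than $r(y)$ for all $y<x$. Inductively $\om^{k(x)}$ is such a bound, so $r(x)$ exists and $r(x)\leq\om^{k(x)}$.

For (a), among the $y\leq x$ with $r(y)\geq\alpha$ choose one with $r(y)$ least. Then $r(z)<\alpha$ for all $z<y$, so $r(y)=\alpha$. For (b), we show $r(y)\leq s(y)$ for $y\leq x$ by induction on $r(y)$: for all $z<y$ we have $r(z)\leq s(z)<s(y)$, and hence $r(y)\leq s(y)$.
\end{proof}

\section{\ATR\ implies \MLE}\label{sec:forward}

In this section we work in \ATR\ and fix a wpo $P$. A \emph{downset} is a downward closed subset of $P$.

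Every downset $D$ has the form $P_G=\{p\in P\mid(\forall x\in G)\,x\nleq p\}$ for a finite $G\subseteq P$. Indeed, $D\subseteq P_G$ whenever $G$ is disjoint from $D$. If equality never held, we could recursively choose $x_n\in P_{\{x_0,\dots,x_{n-1}\}}\setminus D$ and obtain a bad sequence. We identify each downset with the least code of such a $G$. The downsets then form a set $\DD\subseteq\N$, on which inclusion, union and intersection are arithmetical. Moreover $(\DD,\subseteq)$ is well-founded: if $D_0\supsetneq D_1\supsetneq\cdots$, then points $x_i\in D_i\setminus D_{i+1}$ form a bad sequence.

Order the pairs $(E,F)$ of downsets with $E\subseteq F$ by letting $(E,F)\leq(E',F')$ when $E=E'$ and $F\subseteq F'$. Lemma \ref{rank}, applied to this well-founded order, gives a well-order $W$ and a rank function, which we call $h$. Thus $h(E,F)\in\om^W$ is the height of the interval from $E$ to $F$ in $\DD$. It is strictly increasing in $F$, and $h(E,E)=0$. The rest of the argument is arithmetical in $P$, $W$ and $h$.

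\begin{lemma}\label{height}
Let $E\subseteq F$ be downsets.
\begin{enumerate}
\item[(a)] If $\alpha\leq h(E,F)$, there is a downset $D$ with $E\subseteq D\subseteq F$ and $h(E,D)=\alpha$.
\item[(b)] If $D$ is a downset with $E\subseteq D\subseteq F$, then $h(E,F)\leq h(E,D)\nsum h(D,F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Lemma \ref{rank}(a). For (b), when a downset $Z$ with $E\subseteq Z\subseteq F$ is properly enlarged, so is $Z\cap D$ or $Z\cup D$. Hence
\[
s(E,Z)=h(E,Z\cap D)\nsum h(D,Z\cup D)
\]
is strictly increasing, and Lemma \ref{rank}(b) gives $h(E,F)\leq s(E,F)$.
\end{proof}

Let $\lambda=h(\es,P)$. The idea of the next proof is that, in a finite set of ordinals closed under $\gamma\mapsto\gamma^-$, the gap between consecutive members is a power of $\om$. Such a gap is not shortened when a smaller piece is removed, so there is always room for one more insertion.

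\begin{lemma}\label{long}
There is a strictly increasing family of downsets $(D_\alpha)_{\alpha\leq\lambda}$ with $D_\lambda=P$.
\end{lemma}
\begin{proof}
Call a finite family of downsets $(D_\alpha)_{\alpha\in S}$ \emph{good} if $\lambda=\max S$, $D_\lambda=P$, $\gamma^-\in S$ for all nonzero $\gamma\in S$, and for all consecutive members $\beta<\gamma$ of $S$ we have
\begin{equation}\tag{$*$}\label{good}
D_\beta\subseteq D_\gamma\quad\text{and}\quad h(D_\beta,D_\gamma)\geq t(\gamma).
\end{equation}
A good family is strictly increasing, because $t(\gamma)>0$.

To find a first good family, let $S=\{\lambda,\lambda^-,\lambda^{--},\dots,0\}$. Starting with $D_\lambda=P$ and going down, use Lemma \ref{height}(a) to choose $D_{\gamma^-}\subseteq D_\gamma$ with $h(\es,D_{\gamma^-})=\gamma^-$. By Lemma \ref{height}(b),
\[
\gamma^-\nsum t(\gamma)=h(\es,D_\gamma)\leq\gamma^-\nsum h(D_{\gamma^-},D_\gamma),
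\]
and \eqref{good} follows from Lemma \ref{arith}(a).

Now suppose that a good family is given, and let $\alpha$ have the least code among the elements below $\lambda$ which are not in $S$. Then $\alpha\neq0$ and $\alpha^-\in S$. Let $\beta<\alpha<\gamma$ be the neighbors of $\alpha$ in $S$. Since $\gamma^-\in S$, we have $\gamma^-\leq\beta<\alpha<\gamma$, so $t(\alpha)<t(\gamma)$ by Lemma \ref{arith}(b). By \eqref{good} and Lemma \ref{height}(a) there is $D_\alpha$ between $D_\beta$ and $D_\gamma$ with $h(D_\beta,D_\alpha)=t(\alpha)$. Lemma \ref{height}(b) gives
\[
t(\gamma)\leq h(D_\beta,D_\gamma)\leq t(\alpha)\nsum h(D_\alpha,D_\gamma).
\]
As $t(\gamma)$ is a single term and $t(\alpha)<t(\gamma)$, Lemma \ref{arith}(a) forces $h(D_\alpha,D_\gamma)\geq t(\gamma)$. So the family is still good after $D_\alpha$ is added.

Repeat this step as long as some $\alpha<\lambda$ is missing, always choosing the suitable downset with least code. This is an arithmetical recursion on $\N$. Every $\alpha\leq\lambda$ is eventually included, and the union of the finite families is as required.
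\end{proof}

\begin{theorem}\label{forward}
\ATR\ proves \MLE.
\end{theorem}
\begin{proof}
For $p\in P$, let $\rho(p)$ be the least $\alpha$ with $p\in D_\alpha$, and let ${\downarrow}p=\{x\in P\mid x\leq p\}$. Define $Q$ by comparing the triples
\[
\bigl(\rho(p),\,h(\es,{\downarrow}p),\,p\bigr)\in\om^W\times\om^W\times\N
\]
lexicographically. If $p<p'$ in $P$, then $\rho(p)\leq\rho(p')$ and $h(\es,{\downarrow}p)<h(\es,{\downarrow}p')$. So $Q$ is a linear extension of $P$.

For $\alpha<\lambda$, let $\alpha+1$ be its immediate successor, and let $p_\alpha$ be the element of $D_{\alpha+1}\setminus D_\alpha$ with least code. Then $\rho(p_\alpha)=\alpha+1$, so $\alpha\mapsto p_\alpha$ embeds $\{\alpha\mid\alpha<\lambda\}$ into $Q$.

If $L$ is any linear extension of $P$, each set $\{x\mid x<_Lp\}$ is a downset different from $P$. Therefore $p\mapsto h(\es,\{x\mid x<_Lp\})$ embeds $L$ into $\{\alpha\mid\alpha<\lambda\}$. Hence $L\preceq Q$.
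\end{proof}

\section{Maximal shuffles imply \ACA}\label{sec:ACA}

We code the range of a function into an order of type $\om$, a familiar device (compare \cite{FH}). We freely use the fact, provable in \RCA, that the preimage of a finite set under a one-to-one function is finite. It follows from bounded $\Sigma^0_1$ comprehension \cite[Theorem II.3.9]{Sim} and $\Sigma^0_1$ bounding.

\begin{theorem}\label{toACA}
\RCA\ proves that statement (4) of Theorem \ref{main} implies \ACA.
\end{theorem}
\begin{proof}
By \cite[Lemma III.1.3]{Sim}, it is enough to show that every one-to-one $e:\N\to\N$ has a range. Order $X=\{(m,i)\mid i\leq m\}$ by comparing the pairs $(e(m),i)$ lexicographically. Each element of $X$ has finitely many predecessors, so $X$ is a well-order. By (4) there are a shuffle $Q$ of $X$ and a disjoint copy of $\om=(\N,\leq)$, and embeddings $f:X+\om\to Q$ and $g:\om+X\to Q$.

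We claim that one of $f$ and $g$ sends all but finitely many elements of $X$ into $\om$. Let $q=f(0)$, where $0$ is the least element of $\om$, so that $f$ maps $X$ below $q$. If $q\leq_Qx$ for some $x\in X$, then only finitely many elements of $X$ are below $q$, and $f$ is as claimed. Otherwise $q\in\om$ and all of $X$ is below $q$. Then each element of $X$ has finitely many predecessors in $Q$. But for $x\in X$ the point $g(x)$ has the infinitely many predecessors $g(0),g(1),\dots$, so $g(x)\in\om$. This proves the claim.

Let $j$ be the map given by the claim, and let $k$ be the number of $x\in X$ with $j(x)\notin\om$. Given $n$, search for $x=(m',0)$ with $e(m')>n$ and $j(x)\in\om$. The search ends, since each condition excludes only finitely many $m'$. If $e(m)=n$, then the $m+1$ elements $(m,0),\dots,(m,m)$ precede $x$, and $j$ sends all but at most $k$ of them to distinct numbers below $j(x)$. Thus $n$ is a value of $e$ if and only if $(\exists m<j(x)+k)\,e(m)=n$, and the range of $e$ exists by $\Delta^0_1$ comprehension.
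\end{proof}

\section{Maximal shuffles imply \ATR}\label{sec:ATR}

The following lemma is Hirst's \cite[Lemma 4.3]{Hirst}. We include a proof for completeness.

\begin{lemma}\label{log}
\ACA\ proves that if $A$ and $B$ are well-orders and $\om^A\preceq\om^B$, then $A\preceq B$.
\end{lemma}
\begin{proof}
Let $f:\om^A\to\om^B$ be an embedding. For distinct $\beta,\beta'\in\om^B$, let $d(\beta,\beta')\in B$ be the largest exponent at which their coefficients differ. For $a\in A$ set
\[
g(a)=\min\{\,d(f(\sigma),f(\sigma\nsum\om^a))\mid\sigma\in\om^A\,\}.
\]
Suppose $a<a'$, and let $\sigma$ attain the minimum $b=g(a')$. Put $\sigma_0=\sigma$ and $\sigma_{n+1}=\sigma_n\nsum\om^a$. The $f(\sigma_n)$ increase and lie between $f(\sigma)$ and $f(\sigma\nsum\om^{a'})$. So their coefficients at exponents above $b$ do not depend on $n$, and their coefficients at $b$ are nondecreasing and bounded. For some $n$, therefore, $g(a)\leq d(f(\sigma_n),f(\sigma_{n+1}))<b$. Hence $g$ embeds $A$ into $B$.
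\end{proof}

\begin{theorem}\label{toATR}
\ACA\ proves that statement (4) of Theorem \ref{main} implies \ATR.
\end{theorem}
\begin{proof}
By Theorem \ref{comp} we need only compare two well-orders $A$ and $B$, which we may assume nonempty. By Theorem \ref{exp},
\[
A'=\om^A,\qquad B'=\om^B,\qquad X=\om^{A'},\qquad Y=\om^{B'}
\]
are well-orders. Let $Q$ be a shuffle of disjoint copies of $X$ and $Y$ as in (4). Since $X+Y\preceq Q$, the order $X$ embeds below some point of $Q$. Since $Y+X\preceq Q$, so does $Y$. Let $q$ be the larger of these two points, so that both $X$ and $Y$ embed into $Q_{<q}=\{z\mid z<_Qq\}$. By symmetry we may assume that $q\in X$. We show that $A\preceq B$.

Since $A'$ has no largest element, it has a proper initial segment $V$ containing all exponents of $q$. Then $\om^V$ is a proper initial segment of $X$ containing $q$. For $z<_Qq$, let $\xi(z)\in\om^V$ be the least element of $X$ which is $\geq_Qz$. Let $\eta(z)\in Y+1$ be the least element of $Y$ which is $\geq_Qz$, or the top element of $Y+1$ if there is none. Both maps are nondecreasing. If $z<_Qz'$, then $\xi(z)<\xi(z')$ when $z\in X$, and $\eta(z)<\eta(z')$ when $z\in Y$. So $z\mapsto(\xi(z),\eta(z))$ embeds $Q_{<q}$ into $\om^V\cdot(Y+1)$, and
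\[
\om^{A'}=X\preceq Q_{<q}\preceq\om^V\cdot(Y+1)\cong\om^{V+B'}+\om^V.
\]
Lemma \ref{arith}(c) gives $\om^{A'}\preceq\om^{V+B'}$, and Lemma \ref{log} gives $A'\preceq V+B'$. As $V$ is a proper initial segment of $A'=\om^A$, the same two lemmas give first $\om^A\preceq B'=\om^B$ and then $A\preceq B$.
\end{proof}

Theorems \ref{toACA} and \ref{toATR} together yield $(4)\Rightarrow(1)$ over \RCA. This completes the proof of Theorem \ref{main}.

\section{\MC\ is equivalent to \ATR}\label{sec:MC}

This section contains no new idea. The forward direction is Wolk's compactness argument \cite{Wolk}. Marcone and Shore remark that it can be carried out in \ATR, although they write out a different proof. The reversal is theirs.

\begin{proof}[Proof of Theorem \ref{chains}]
$(1)\Rightarrow(2)$. Let $P$ be a nonempty wpo, listed as $p_0,p_1,\dots$ with repetitions allowed, and let $r$ be given by Lemma \ref{rank} for $P$. Let $T$ be the tree of sequences $\langle c_0,\dots,c_{n-1}\rangle$ of pairwise comparable elements of $P$ with $r(c_i)=r(p_i)$ for all $i<n$. The elements of any one rank form an antichain, which is finite, so $T$ is finitely branching. It has nodes of every length $n$: start from a $p_i$ of largest rank with $i<n$, and descend through the other required ranks by Lemma \ref{rank}(a). By K\"onig's lemma, available in \ACA\ \cite[Theorem III.7.2]{Sim}, $T$ has an infinite branch. Its entries form a chain $C$ with exactly one element of each rank occurring in $P$. Any chain in $P$ embeds into $C$ by the map that preserves ranks.

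$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Given well-orders $A$ and $B$, apply (3) to their disjoint union. The resulting chain $C$ lies within one of them, say $A$. Then $B\preceq C\preceq A$, and Theorem \ref{comp} applies.
\end{proof}

\end{document}
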